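\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Cob}{\mathcal{C}}
\newcommand{\Dreg}{\mathcal{D}}
\newcommand{\Dcyl}{\mathcal{D}^{\mathrm{cyl}}}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\MTO}{\mathit{MTO}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title[The equivariant cobordism category: a short proof]
{The Homotopy Type of the Equivariant Cobordism Category: a Short Proof}
\author{Claude}
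\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galatius and Sz\H ucs showed that, for a finite group $G$, the classifying
space of the cobordism category of smooth $G$-manifolds is the fixed point
space of the infinite loop space of an equivariant Thom spectrum. We give a
short, elementary proof, in which their delooping argument is replaced by an
explicit deformation. It applies to manifolds embedded in any finite
dimensional representation, with no hypothesis on the trivial summand.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group, and let $\Cob_d^G$ be the topological category of
closed smooth $(d-1)$-dimensional $G$-manifolds and equivariant cobordisms
between them. The purpose of this paper is to give a short proof of the
following theorem of Galatius and Sz\H ucs \cite[Theorem 1.1]{GS}.

\begin{thm}\label{thm:main}
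For every finite group $G$ and every $d\geq 0$,
\[
  B\Cob_d^G\simeq\big(\Omega^{\infty-1}\MTO_d\big)^G .
\]
\end{thm}

Here $\simeq$ denotes weak equivalence. The case of the trivial group is the
theorem of Galatius, Madsen, Tillmann and Weiss \cite{GMTW}. As in \cite{GS},
we obtain an equivalence of $G$-spaces before passing to fixed points, and
also a version for manifolds embedded in a fixed representation $V$
(Theorem~\ref{thm:unstable}). The latter is proved in \cite{GS} when
$\dim V^G\geq d$, and here for all $V$.

The difficult step is to show that a scanning map is an equivalence. In
\cite[Section 4]{GS} the trivial summands of $V$ are delooped one at a time,
using grouplike monoids. The remaining summands are treated by a method of
Segal: two-sided bar constructions yield a homotopy sheaf property, this feeds
an induction over a specially constructed equivariant triangulation of a
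sphere, and a comparison of homotopy fibers concludes. We need none of these
steps, and treat all of $V$ at once.

The idea is as follows. A point in the target of the scanning map is an
equivariant family of manifolds $M_p\subset V\times\R$ indexed by points $p$
of $V$, and the scanning map is the inclusion of constant families. To turn a
family into a single manifold, let the index depend on the point:
\[
  M'=\{\,y\mid y\in M_{\tau(y)}\,\}.
\]
If the family is smooth, this is a manifold provided that $\tau$ has small
derivative. It satisfies the required boundedness condition provided that
$\tau(v,s)$ is close to $v$. These two demands are incompatible near
$V\times 0$, but both can be met, equivariantly, on a thin band around the
graph of a rapidly oscillating invariant function. We shrink $V\times\R$ into
such a band. Then
\[
  \{\,y\mid y\in M_{(1-t)p+t\tau(y)}\,\},\qquad 0\leq t\leq 1,
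\]
deforms the given family to the constant family $M'$, and does not move a
family which was already constant.

Several ingredients come from earlier work. The division of the proof into
three equivalences is that of \cite[Section 6]{Gal}, \cite[Section 3]{GRW} and
\cite{GS}, and our proofs of the first and the third are variants of the ones
given there. Oscillating graphs are the device of Eliashberg and Mishachev
\cite{EM}: Lemma~\ref{lem:scalar} is a form of the ``mountain path'' example
of holonomic approximation (see the introduction of \cite{MT}), and for
trivial $G$ Lemma~\ref{lem:slow} is a special case of their theorem.
Randal-Williams \cite[Section 5]{RW} substitutes a function for the parameter
of a smooth family of manifolds in order to prove microflexibility, and then
deduces the non-equivariant theorem from Gromov's $h$-principle. Flexibility
methods were used equivariantly by Bierstone \cite{Bie} and, for configuration
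spaces (the case $d=0$), by Rourke and Sanderson \cite{RS}. The contribution
of this paper is the observation that a single map $\tau$ inverts the scanning
map directly, and that an equivariant $\tau$ can be written down from a
partition of unity. No $h$-principle, infinite loop space machine or
equivariant transversality theorem is quoted. We do not discuss the variant
with tangential structures of \cite[Section 6]{GS}.

Section~\ref{sec:defs} contains the definitions and reduces
Theorem~\ref{thm:main} to three propositions, which are proved in
Sections~\ref{sec:classifying}, \ref{sec:deloop} and~\ref{sec:affine}.

\section{Definitions}\label{sec:defs}

We recall the objects of \cite{GS} and then assemble the proof. Spaces are
compactly generated. Representations are orthogonal and, apart from the
universe $\mathcal U_G$, finite dimensional. We write $D(V)$ and $S(V)$ for the
closed unit disc and the unit sphere of $V$, and identify $V$ with
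$V\times 0\subset V\oplus\R$, where $G$ acts trivially on $\R$.

To show that an inclusion $Y\subset Z$ is a weak equivalence it suffices to
deform every map $(D^k,\partial D^k)\to(Z,Y)$, through maps of pairs, to a map
into $Y$. We also use two standard facts. A levelwise weak equivalence of
semi-simplicial spaces induces a weak equivalence of thick realizations
\cite[Theorem 2.2]{ERW}. A compact subset of a sequential colimit of closed
inclusions lies in a finite stage.

Fix a smooth function $\sigma\colon\R\to[0,1]$ which is $0$ on
$(-\infty,\frac13]$, is $1$ on $[\frac23,\infty)$, and has positive derivative
in between.

\subsection{Spaces of manifolds}

\begin{defn}
For an open subset $O$ of a Euclidean space $E$, let $\Psi_d(O)$ be the space
of smooth $d$-dimensional submanifolds of $O$, without boundary, which are
closed as subsets. For a representation $V$, let
$\psi_d(V)\subset\Psi_d(V\oplus\R)$ be the $G$-space of those manifolds which
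are contained in $\{(v,s)\mid |v|<1\}$.
\end{defn}

In \cite{GS} the space $\psi_d(V)$ is called $\psi_d(V\oplus 1,1)$. The
topology is that of smooth convergence on compact sets
\cite[Section 2.1]{GRW}: a manifold is close to $M$ if, near a large compact
set, it is the graph of a $C^\infty$-small normal field on $M$. By the
implicit function theorem this can be expressed by \emph{local equations}. A
family $(M_z)_{z\in Z}$ is continuous if and only if $Z\times O$ is covered by
open sets $Z'\times O'$ on each of which either all $M_z\cap O'$ are empty, or
$M_z\cap O'=F_z^{-1}(0)$ for submersions $F_z\colon O'\to\R^{\dim E-d}$
depending continuously on $z$ in the weak $C^\infty$ topology.

For a continuous family, the set $\{(z,y)\mid y\in M_z\}$ is therefore closed,
and the tangent space $T_yM_z$ is continuous on it. If $O=E$ then
$\dist(y,M_z)\in[0,\infty]$ is continuous, and $M_z\to\varnothing$ if and only
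if $\dist(0,M_z)\to\infty$. Most of our homotopies are continuous for the
following reason, which one sees by composing with local equations:
\begin{equation}\label{eq:preimage}
\parbox{0.85\textwidth}{\itshape If $M_z$ is a continuous family of manifolds
and $\varphi_z$ is a $C^\infty$-continuous family of smooth maps, with
$\varphi_z$ transverse to $M_z$, then the family $\varphi_z^{-1}(M_z)$ is
continuous.}
\end{equation}
We shall also need the tubular neighborhood theorem with parameters.

\begin{lemma}\label{lem:tube}
Let $(M_z)_{z\in Z}$ be a continuous family in $\Psi_d(E)$ with $Z$ compact,
and let $O\subset E$ be open and bounded. There is $r>0$ such that every
$y\in O$ with $\dist(y,M_z)<r$ has a unique nearest point $\pi\in M_z$.
Both $\pi$ and $T_\pi M_z$ are smooth in $y$, with all derivatives continuous
in $(z,y)$.
\end{lemma}

\begin{proof}
Let $y_0\in M_{z_0}$ and let $F_z$ be local equations there. For $(z,y)$ near
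$(z_0,y_0)$, any nearest point $\pi$ is near $y_0$ and satisfies $F_z(\pi)=0$
and $\pi+DF_z(\pi)^Tw=y$ for some small $w$. This system in $(\pi,w)$ has
invertible derivative at $(y_0,0)$, so the inverse function theorem gives the
conclusion on an open neighborhood of $(z_0,y_0)$. On the complement of all
these neighborhoods in the compact space $Z\times\overline O$, the distance
has a positive lower bound $r$.
\end{proof}

\subsection{The embedded cobordism category}

We call $M\in\psi_d(V)$ \emph{cylindrical} over an open interval $I$ if
$M\cap(V\times I)=L\times I$ for some $L\subset V$.

\begin{defn}
The objects of the non-unital topological category $\Cob_d(V)$ are the
$L\in\Psi_{d-1}(V)$ contained in the open unit disc. A morphism $L_0\to L_1$
is a pair $(M,a)\in\psi_d(V)\times(0,\infty)$ such that, for some
$\epsilon>0$, the manifold $M$ agrees with $L_0\times\R$ over
$(-\infty,\epsilon)$ and with $L_1\times\R$ over $(a-\epsilon,\infty)$.
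For fixed $\epsilon$ the morphisms have the subspace topology, and we take the
colimit as $\epsilon\to0$. Morphisms are composed by stacking them.

Let $\mathcal U_G$ be a complete $G$-universe. Put
$\Cob_d(\mathcal U_G)=\colim_{V\subset\mathcal U_G}\Cob_d(V)$, and let
$\Cob_d^G$ be its fixed category.
\end{defn}

The classifying space $B$ is the thick realization of the nerve. It commutes
with fixed points, so $B\Cob_d^G=(B\Cob_d(\mathcal U_G))^G$.

\subsection{The spectrum \texorpdfstring{$\MTO_d$}{MTOd}}

For a representation $E$, let $\Aff$ be the manifold of affine $d$-planes in
$E$. Recording the direction of a plane and its point nearest the origin
identifies $\Aff$ with the total space of the orthogonal complement of the
tautological bundle over $\Gr_d(E)$. The Thom space $\MTO_d(E)$ of this bundle
is thereby identified with the subspace
\[
  \MTO_d(E)=\Aff\cup\{\varnothing\}\subset\Psi_d(E),
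\]
based at $\varnothing$. The maps
\begin{equation}\label{eq:structure}
  \Psi_d(E)\wedge S^W\to\Psi_d(E\oplus W),\qquad (M,w)\mapsto M+w,
\end{equation}
restrict to the structure maps of the orthogonal $G$-spectrum $\MTO_d$, and
\[
  \Omega^{\infty-1}\MTO_d=\colim_{V\subset\mathcal U_G}\Omega^V\MTO_d(V\oplus\R).
\]

\subsection{Proof of the main theorem}

In the next three propositions, $V$ and $E$ are arbitrary representations of
an arbitrary finite group $G$. Since $G$ may be replaced by any subgroup, it
will be enough to check each equivalence on $G$-fixed points.

\begin{proposition}\label{prop:classifying}
The spaces $B\Cob_d(V)$ and $\psi_d(V)$ are connected by a zig-zag of
equivariant weak equivalences, natural for inclusions of representations.
\end{proposition}

\begin{proposition}\label{prop:deloop}
The scanning map
\[
  \alpha\colon\psi_d(V)\to\Omega^V\Psi_d(V\oplus\R),\qquad
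  \alpha(M)(v)=M+v,\quad\alpha(M)(\infty)=\varnothing,
\]
is an equivariant weak equivalence.
\end{proposition}

\begin{proposition}\label{prop:affine}
The inclusion $\MTO_d(E)\subset\Psi_d(E)$ is an equivariant weak equivalence.
\end{proposition}

As $S^V$ is a $G$-CW complex, $\Omega^V$ preserves equivariant weak
equivalences. The propositions thus combine to the following.

\begin{thm}\label{thm:unstable}
For every representation $V$ there are equivariant weak equivalences
\[
  B\Cob_d(V)\simeq\psi_d(V)\xrightarrow{\ \alpha\ }
  \Omega^V\Psi_d(V\oplus\R)\longleftarrow\Omega^V\MTO_d(V\oplus\R).
\]
\end{thm}

\begin{thm}\label{thm:stable}
The $G$-spaces $B\Cob_d(\mathcal U_G)$ and $\Omega^{\infty-1}\MTO_d$ are
equivariantly weakly equivalent.
\end{thm}

\begin{proof}
The maps in Theorem~\ref{thm:unstable} commute strictly with inclusions
$V\subset V'$, which act on the loop spaces through \eqref{eq:structure}.
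Choose subrepresentations $V_1\subset V_2\subset\cdots$ exhausting
$\mathcal U_G$ and pass to mapping telescopes. At the two ends of the zig-zag
the transition maps are closed inclusions, so there the telescopes map to the
colimits by equivariant weak equivalences.
\end{proof}

Theorem~\ref{thm:main} is the resulting statement about $G$-fixed points.

\section{The classifying space of the cobordism category}\label{sec:classifying}

In this section we prove Proposition~\ref{prop:classifying}, using the posets
of regular values from \cite[Section 3]{GRW} and \cite[Section 3]{GS}.

\subsection{Poset models}

\begin{defn}
Let $\Dreg(V)\subset\psi_d(V)\times\R$ consist of the pairs $(M,a)$ with $M$
transverse to $V\times\{a\}$, ordered by $(M,a)<(M,b)$ for $a<b$. Let
$\Dcyl(V)$ be the colimit, as $\epsilon\to0$, of the subposets on which $M$ is
cylindrical over $(a-\epsilon,a+\epsilon)$.
\end{defn}

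Since $D(V)$ is compact, $\Dreg(V)$ is open in $\psi_d(V)\times\R$. There are
equivariant maps, natural in $V$,
\begin{equation}\label{eq:zigzag}
  B\Cob_d(V)\xleftarrow{\ c\ }B\Dcyl(V)\xrightarrow{\ \iota\ }B\Dreg(V)
  \xrightarrow{\ u\ }\psi_d(V).
\end{equation}
Here $\iota$ is induced by inclusion and $u$ remembers only $M$. The functor
$c$ takes $(M,a)$ to the slice of $M$ at height $a$. It takes $(M,a)<(M,b)$ to
the part of $M$ over $[a,b]$, translated to lie over $[0,b-a]$ and extended by
cylinders. The next two lemmas show that \eqref{eq:zigzag} is the required
zig-zag.

\subsection{Comparison of the models}

\begin{lemma}
The functors $c$ and $\iota$ induce equivariant homotopy equivalences in each
degree of the nerves.
\end{lemma}

\begin{proof}
Composing a string of morphisms and recording the heights of its objects
defines a section of $N_nc$; for $n=0$ it is $L\mapsto(L\times\R,0)$. This
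identifies $N_n\Cob_d(V)$ with the subspace of those
$(M;a_0<\dots<a_n)\in N_n\Dcyl(V)$ for which $a_0=0$ and $M$ is cylindrical
over $(-\infty,a_0)$ and $(a_n,\infty)$. So we have continuous injections
\[
  N_n\Cob_d(V)\to N_n\Dcyl(V)\to N_n\Dreg(V).
\]
It suffices to find an equivariant homotopy $\Phi_t$ of the third space which
restricts to homotopies of the other two, with $\Phi_0=\id$ and with $\Phi_1$
a continuous map to the first space.

Given $(M;a_0,\dots,a_n)\in N_n\Dreg(V)$, put
\[
  \varphi(s)=a_0+\sum_{i=1}^n(a_i-a_{i-1})\,
  \sigma\Big(\frac{s-a_{i-1}}{a_i-a_{i-1}}\Big),\qquad
  \varphi_t=(1-t)\,\id+t\varphi .
\]
For $t<1$ the map $\varphi_t$ is a diffeomorphism of $\R$ fixing the $a_i$,
and the only critical values of $\varphi_1$ are the $a_i$. Hence
$\id_V\times\varphi_t$ is transverse to $M$. Define $\Phi_t$ by replacing $M$
with $(\id_V\times\varphi_t)^{-1}(M)$, and then translating this manifold and
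the $a_i$ by $-ta_0$ in the $\R$-direction.

Let $\mu$ be the minimum of $1$ and the numbers $(a_i-a_{i-1})/3$. The map
$\varphi_t$ contracts each of the intervals $[a_i-\mu,a_i+\mu]$,
$(-\infty,a_0]$ and $[a_n,\infty)$ by the factor $1-t$, towards $a_i$, $a_0$
and $a_n$ respectively. Therefore $\Phi_t$ preserves cylindrical ends, and
turns collars of width $\epsilon$ into collars of width at least
$\min(\epsilon,\mu)$. Moreover $\Phi_1$ always produces cylindrical ends and
collars of width $\mu$. As $\mu$ is positive and continuous, the resulting
maps are continuous for the colimit topologies.
\end{proof}

\begin{lemma}
The map $u\colon B\Dreg(V)^G\to\psi_d(V)^G$ is a weak equivalence.
\end{lemma}

\begin{proof}
Write points of $B\Dreg(V)^G$ as $(M,\sum t_i[a_i])$, where the $t_i$ are
barycentric coordinates. Suppose given a map $D^k\to\psi_d(V)^G$,
$x\mapsto M_x$, and a lift $f$ of it over $\partial D^k$. It suffices to find
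a lift $f'$ over $D^k$ whose restriction to $\partial D^k$ is homotopic to $f$
through lifts. As in \cite[Section 4.4]{GS}, we choose the new heights away
from the old ones.

The space $B\Dreg(V)^G$ is the colimit of the closed subspaces on which all
heights are at most $1,2,\dots$, so the heights occurring in $f$ have an upper
bound $b_0$. By Sard's theorem and compactness there are
$b_0<b_1<\dots<b_m$ such that the open sets
$\{x\mid(M_x,b_j)\in\Dreg(V)\}$, $1\leq j\leq m$, cover $D^k$. Choose a
subordinate partition of unity $\lambda_j$ and put
$f'(x)=(M_x,\sum_j\lambda_j(x)[b_j])$. The required homotopy is
$(1-t)f+tf'$, formed in barycentric coordinates. It is continuous because all
heights of $f$ precede all heights of $f'$: near a given $x$ it is induced by
the join maps of simplices and by the maps of nerves which append those $b_j$
with $x\in\supp\lambda_j$.
\end{proof}

\section{Delooping}\label{sec:deloop}

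This section contains the proof of Proposition~\ref{prop:deloop}. We first
rewrite $\alpha$ as an inclusion of constant families. We then construct the
map $\tau$ of the introduction, show that families can be made smooth, and
carry out the deformation. Throughout, $E=V\oplus\R$.

\subsection{Constant families}

\begin{defn}
Let $\Lambda$ be the space of equivariant maps $D(V)\to\Psi_d(E)$,
$p\mapsto M_p$, satisfying the \emph{boundary condition} that $p\notin M_p$
for all $p\in S(V)$. We regard $\psi_d(V)^G$ as a subspace of $\Lambda$
consisting of constant maps.
\end{defn}

\begin{lemma}\label{lem:constant}
If $\psi_d(V)^G\subset\Lambda$ is a weak equivalence, then so is $\alpha^G$.
\end{lemma}

\begin{proof}
Let $\Psi^0\subset\Psi_d(E)$ consist of the manifolds missing the origin. It
contracts equivariantly to $\varnothing$, by taking preimages under
$y\mapsto ty$ for $t\in[0,1]$. Replacing $M_p$ by $M_p-p$ identifies $\Lambda$
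with the space of equivariant maps $(D(V),S(V))\to(\Psi_d(E),\Psi^0)$. By
restriction this space fibers over the contractible space
$\Map(S(V),\Psi^0)^G$. So the inclusion of the fiber over $\varnothing$ is a
weak equivalence. That fiber is $(\Omega^V\Psi_d(E))^G$, if we identify
$D(V)/S(V)$ with $S^V$ by $p\mapsto-p/(1-|p|)$. Finally, for
$M\in\psi_d(V)^G$ the maps of pairs
\[
  p\mapsto M-\frac{p}{1-t|p|}\qquad(\text{read as }\varnothing
  \text{ when }t|p|=1)
\]
form a homotopy from the inclusion of constant families, at $t=0$, to
$\alpha^G$, at $t=1$.
\end{proof}

\subsection{Maps with small derivative}

\begin{defn}
A \emph{band} is an open subset of $E$ of the form
\[
  U(h,\delta)=\{(v,s)\mid |v|<2,\ |s-h(v)|<\delta\},
\]
where $h\colon V\to\R$ is smooth and invariant and $\delta>0$.
\end{defn}

\begin{lemma}\label{lem:scalar}
Let $f\colon V\to\R$ be smooth and invariant, and let $\eta>0$. Every band
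contains a band on which there is a smooth invariant function $\tilde f$ with
\[
  |\tilde f(v,s)-f(v)|<\eta,\qquad\|D\tilde f\|<\eta,\qquad
  \tilde f(v,s)=0\ \text{ whenever }f(v)=0 .
\]
\end{lemma}

\begin{proof}
Let $w(t)=\sin^2(\pi t/2)$. On $\{(t,s)\in\R^2\mid|s-w(t)|<\frac13\}$ define
\[
  \theta(t,s)=k+\operatorname{sign}(t-k)\,\sigma(s)
  \qquad\text{for $k$ an even integer and $|t-k|\leq1$.}
\]
In this region $s<\frac13$ if $t$ is an even integer, and $s>\frac23$ if $t$
is an odd integer. So near a point where $t$ is an integer, $\theta$ is
constant and equal to that integer. Thus $\theta$ is well defined and smooth,
and
\[
  |\theta(t,s)-t|\leq1,\qquad\theta(0,s)=0,\qquad\partial_t\theta=0,\qquad
  |\partial_s\theta|\leq\max\sigma'.
\]
Let $U(h,\delta)$ be the given band. For $m>0$ put
\[
  \tilde h(v)=h(v)+\frac\delta2\,w\big(mf(v)\big),\qquad
  \tilde f(v,s)=\frac1m\,\theta\Big(mf(v),\ \frac2\delta\big(s-h(v)\big)\Big).
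\]
Then $\tilde f$ is defined, smooth and invariant on
$U(\tilde h,\delta/6)\subset U(h,\delta)$. It vanishes where $f$ does, it
differs from $f$ by at most $1/m$, and
\[
  D\tilde f=\frac{2}{m\delta}\,\partial_s\theta\cdot D(s-h).
\]
Since $Dh$ is bounded on $|v|<2$, any large $m$ will do.
\end{proof}

\begin{lemma}\label{lem:slow}
For every $\epsilon>0$ there are a band
$U\subset V\times(-\epsilon,\epsilon)$ and a smooth equivariant map
$\tau\colon U\to V$ with $|\tau(v,s)-v|<\epsilon$ and $\|D\tau\|<\epsilon$
everywhere.
\end{lemma}

\begin{proof}
As $G$ is finite, each orbit in $V$ has an invariant neighborhood which is a
disjoint union of open balls of radius at most $\epsilon/2$, centered at the
points of the orbit. Cover the disc $|v|\leq2$ by finitely many such
neighborhoods $O_1,\dots,O_n$. The map $z_j\colon O_j\to V$ sending each ball
to its center is equivariant and locally constant. By averaging a partition of
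unity, choose smooth invariant functions $\lambda_j\geq0$ on $V$, compactly
supported in $O_j$, whose sum is $1$ on that disc. Choose $\eta>0$ with
$\eta\sum_j\max|z_j|<\epsilon/2$.

Starting from the band $U(0,\epsilon)$, apply Lemma~\ref{lem:scalar} to
$\lambda_1,\dots,\lambda_n$ in turn. This gives nested bands, and all the
$\tilde\lambda_j$ are defined on the last one, $U$. Put
\[
  \tau(v,s)=\sum_j\tilde\lambda_j(v,s)\,z_j(v).
\]
Since $\tilde\lambda_j$ vanishes for $v\notin\supp\lambda_j$, each term
extends smoothly by zero to $U$. The map $\tau$ is equivariant, and the two
estimates follow from
\[
  D\tau=\sum_jz_j\,D\tilde\lambda_j,\qquad
  \tau-v=\sum_j(\tilde\lambda_j-\lambda_j)z_j+\sum_j\lambda_j(z_j-v).\qedhere
\]
\end{proof}

\begin{rmrk}
This is where finiteness of $G$ is essential. For the circle group
Theorem~\ref{thm:unstable} is false, by an example of Segal recalled in the
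last remark of \cite{GS}.
\end{rmrk}

\subsection{Smoothing}

We make a family smooth in $p$ by convolving its Pontryagin--Thom map.
(Weinstein \cite{Wei} averages nearby submanifolds in a similar way.) Let
$P\subset V$ and $O\subset E$ be the open balls of radius $4$ about the
origin.

\begin{lemma}\label{lem:smooth}
Let $X$ be a compact space with trivial action, let $(x,p)\mapsto M_{x,p}$ be
an equivariant map $X\times V\to\Psi_d(E)$, and let $\kappa>0$. There is a
homotopy of equivariant maps $X\times P\to\Psi_d(O)$,
$(x,p)\mapsto M^t_{x,p}$, with the following properties.
\begin{enumerate}
\item[(i)] $M^t_{x,p}=M_{x,p}\cap O$ if $t=0$, and also if $x$ is such that
$M_{x,p}$ does not depend on $p$.
\item[(ii)] Every point of $M^t_{x,p}$ is within distance $\kappa$ of
$M_{x,p}$.
\item[(iii)] The sets $W_x=\{(p,y)\mid y\in M^1_{x,p}\}$ form a continuous
family in $\Psi_{d+\dim V}(P\times O)$, and they are transverse to every
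$\{p\}\times O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell(x,p,y)=\dist(y,M_{x,p})$. Choose $r\in(0,\kappa)$ so that the
conclusion of Lemma~\ref{lem:tube} holds on the open set where $|p|,|y|<5$ and
$\ell<3r$. On this set define the equivariant map
\[
  f(x,p,y)=T_\pi M_{x,p}+(\pi-y)\in\Aff ,
\]
where $\pi\in M_{x,p}$ is the point nearest to $y$. As a function of $y$, it is
transverse to the zero section $\Gr_d(E)\subset\Aff$, and it takes a value
there exactly when $y\in M_{x,p}$.

Embed $\Aff$ equivariantly in $\operatorname{End}(E)\oplus E$, by sending a
plane to the orthogonal projection onto its direction and its point nearest
the origin. Let $\rho$ be the nearest point retraction of an invariant tubular
neighborhood onto $\Aff$. Let $\chi\geq0$ be a smooth invariant function on
$V$ with compact support and integral $1$. For small $\eta\geq0$, the formula
\[
  f_\eta(x,p,y)=\rho\Big(\int_Vf(x,p+\eta v,y)\,\chi(v)\,dv\Big)
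\]
defines an equivariant map near the compact set
$C=\{|p|,|y|\leq4,\ \ell\leq2r\}$. This map and its $y$-derivatives are
continuous in $(\eta,x,p,y)$, and $f_0=f$. By compactness there is $\eta_0>0$
such that the following holds for $\eta\leq\eta_0$: at each point of $C$ where
$f_\eta\in\Gr_d(E)$, we have $\ell<r$, and $f_\eta$ is transverse to
$\Gr_d(E)$ as a function of $y$. Put
\[
  M^t_{x,p}=\{y\in O\mid\ell(x,p,y)<2r,\ f_{t\eta_0}(x,p,y)\in\Gr_d(E)\}.
\]
This family is cut out transversely on the open set $\ell<2r$ and is empty on
the open set $\ell>r$. So it is a continuous family in $\Psi_d(O)$, and it
satisfies (ii). In both cases of (i) we have $f_{t\eta_0}=f$. Finally,
$p$-derivatives of the convolution fall on $\chi$. Hence $f_{\eta_0}$ is
smooth in $(p,y)$, with all derivatives continuous in $(x,p,y)$, which gives
(iii).
\end{proof}

\subsection{The deformation}

\begin{proof}[Proof of Proposition~\ref{prop:deloop}]
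Consider a map $(D^k,\partial D^k)\to(\Lambda,\psi_d(V)^G)$, written
$x\mapsto(M_{x,p})_{p\in D(V)}$. By Lemma~\ref{lem:constant} it suffices to
deform it into $\psi_d(V)^G$ through maps of pairs.

\smallskip
\emph{Choices.} Extend the family to all $p\in V$ by setting
$M_{x,p}=M_{x,p/|p|}$ for $|p|\geq1$. By the boundary condition and
compactness, there is $\kappa\in(0,1)$ such that $\dist(q,M_{x,p})>3\kappa$
whenever $q\in S(V)$ and $|p-q|\leq2\kappa$. Apply Lemma~\ref{lem:smooth} with
this $\kappa$. By (ii), for all $x$ and $t$,
\begin{equation}\label{eq:avoid}
  y\notin M^t_{x,p}\quad\text{if $|y-q|\leq2\kappa$ and $|p-q|\leq2\kappa$
  for some $q\in S(V)$.}
\end{equation}

By (iii), the tangent spaces of the $W_x$ at points with $|p|,|y|\leq3$ form a
compact set of subspaces of $V\oplus E$, all transverse to $0\oplus E$. Choose
$\epsilon\in(0,\kappa)$ so that they are also transverse to the graph
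$\{(Ay,y)\mid y\in E\}$ of every linear map $A\colon E\to V$ with
$\|A\|<\epsilon$. For this $\epsilon$, let $U=U(h,\delta)$ and $\tau$ be as in
Lemma~\ref{lem:slow}. Note that $|y|<3$ and $|\tau(y)|<3$ for $y\in U$.

Finally, choose a smooth radial embedding $\gamma$ of $V$ into the open ball
of radius $1+\epsilon$ which is the identity on $D(V)$. Define an equivariant
open embedding
\[
  e\colon E\to U,\qquad
  e(v,s)=\big(\gamma(v),\ h(\gamma(v))+\delta\tanh s\big).
\]
The deformation has three stages. In each, $p$ ranges over $D(V)$ and $t$ runs
from $0$ to $1$, and continuity follows from \eqref{eq:preimage}.

\smallskip
\emph{Stage 1: shrinking into the band.} Let $e_t=(1-t)\,\id+te$. Its first
component is a radial embedding of $V$ fixing $D(V)$, and its second has
positive $s$-derivative. So $e_t$ is an equivariant open embedding which maps
$\{|v|\geq1\}$ into itself. Take the homotopy
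\[
  e_t^{-1}(M_{x,p}).
\]
For $x\in\partial D^k$ it stays in $\psi_d(V)^G$. The boundary condition holds
by \eqref{eq:avoid}, since for $p\in S(V)$ the point $e_t(p)=(p,th(p))$ is
within $\epsilon$ of $p$.

\smallskip
\emph{Stage 2: smoothing.} Continue with
\[
  e^{-1}(M^t_{x,p}).
\]
By (i) this starts where Stage 1 ended, and it is stationary for
$x\in\partial D^k$. The boundary condition again holds by \eqref{eq:avoid}.

\smallskip
\emph{Stage 3: substituting $\tau$ for $p$.} Consider the maps
\[
  \Gamma_{p,t}\colon U\to P\times O,\qquad
  \Gamma_{p,t}(y)=\big((1-t)p+t\tau(y),\ y\big).
\]
The image of $D\Gamma_{p,t}$ is the graph of $tD\tau$, so $\Gamma_{p,t}$ is
transverse to $W_x$ by the choice of $\epsilon$. We may therefore continue
with
\[
  e^{-1}\big(\Gamma_{p,t}^{-1}(W_x)\big)
  =e^{-1}\big\{y\in U\mid y\in M^1_{x,\,(1-t)p+t\tau(y)}\big\}.
\]
This is equivariant in $p$ because $\tau$ and $e$ are equivariant. It starts
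where Stage 2 ended, and by (i) it is stationary for $x\in\partial D^k$. If
$p\in S(V)$ and $y=e(p)$, then $y$ and $(1-t)p+t\tau(y)$ are both within
$\epsilon$ of $p$, so \eqref{eq:avoid} gives the boundary condition.

At $t=1$ the family no longer depends on $p$. It is thus a single invariant
manifold
\[
  M'_x=e^{-1}\big\{y\in U\mid y\in M^1_{x,\tau(y)}\big\}.
\]
If $|v|\geq1$ and $y=e(v,s)$, then $y$ and $\tau(y)$ are both within
$2\epsilon$ of $v/|v|$, so $(v,s)\notin M'_x$ by \eqref{eq:avoid}. Hence
$M'_x\in\psi_d(V)^G$, as required.
\end{proof}

\section{Spaces of manifolds and affine planes}\label{sec:affine}

It remains to prove Proposition~\ref{prop:affine}. As in
\cite[Lemma 6.1]{Gal} and \cite[Section 5]{GS}, we magnify a manifold at its
point nearest the origin. For a compact family this can be done by a single
homotopy.

\begin{proof}[Proof of Proposition~\ref{prop:affine}]
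Let $x\mapsto M_x$ be a map
$(D^k,\partial D^k)\to(\Psi_d(E)^G,\MTO_d(E)^G)$, and put
$\ell=\dist(0,M_x)$. By Lemma~\ref{lem:tube} there is $r>0$ such that, where
$\ell<2r$, the manifold $M_x$ has a unique point $c_x$ nearest the origin,
depending continuously on $x$. By uniqueness $c_x$ is fixed by $G$. Put
$\beta=\max(0,1-\ell/r)$ and $m=t+(1-t)\beta$. For $0<t\leq1$ define invariant
manifolds
\[
  \Phi_t(x)=\begin{cases}
    t^{-1}(M_x-c_x)+c_x/m&\text{if }\ell<2r,\\
    t^{-1}M_x&\text{if }\ell>r.
  \end{cases}
\]
The two formulas agree on the overlap, where $m=t$, and $\Phi_1(x)=M_x$. Let
$\Phi_0(x)$ be the affine plane $T_{c_x}M_x+c_x/\beta$ if $\beta>0$, and
$\varnothing$ if $\beta=0$.

We check continuity at $t=0$. The first formula equals
$t^{-1}\big(M_x-(1-t/m)c_x\big)$. The point $(1-t/m)c_x$ lies on the segment
from $0$ to $c_x$, so its distance from $M_x$ is $t\ell/m$. It follows that in
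all cases
\[
  \dist(0,\Phi_t(x))=\ell/m .
\]
This tends to infinity as $(t,x)$ approaches a point with $t=\beta=0$, which
proves continuity there. Near a point with $t=0$ and $\beta>0$, let $F_x$ be
local equations for $M_x$ around $c_x$. On any bounded set and for small
$t>0$, the manifold $t^{-1}(M_x-c_x)$ is the zero set of the submersion
\[
  y\mapsto t^{-1}F_x(c_x+ty)=\int_0^1DF_x(c_x+sty)\,y\,ds .
\]
The right hand side extends continuously to $t=0$, where it is a submersion
with zero set $T_{c_x}M_x$. So $\Phi$ is continuous there too.

If $M_x$ is an affine plane or is empty, then every $\Phi_t(x)$ is an affine
plane or is empty. Thus $\Phi$ is a homotopy of maps of pairs, and $\Phi_0$
takes values in $\MTO_d(E)^G$.
\end{proof}

\end{document}
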